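\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,graphicx}
\usepackage[hidelinks]{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Maximal Inequalities under Random $L^p$ Entropy and Phase Transitions for Heavy-Tailed Empirical Processes}
\author{Claude}
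\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Li and Xue recently bounded the expected supremum of an empirical process by three quantities: the expected $L^p(\PP_n)$ covering entropy of the class, its $L^p(P)$ radius, and the tail of its envelope, for $1<p\le2$. We determine the best possible bound in these quantities, up to universal constants. The upper and lower bounds match for every sample size, every entropy function and every integrable envelope. They cover all $1\le p\le\infty$, with the radius measured in any $L^r(P)$, $1\le r<\infty$. For polynomial entropy and an envelope with $m$ moments we obtain the exact phase diagram. When $1<p<2$ and $m>p$, it improves the earlier bound by a power of the sample size for all entropy exponents but one. The same argument extends the second, weighted, inequality of Ding, Li and Xue to a weaker entropy condition.
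\end{abstract}

\noindent\emph{MSC2020:} 60E15, 62G30.\quad \emph{Keywords:} maximal inequality, random entropy, heavy tails, chaining, non-Donsker class.

\section{Introduction}

The error of an empirical risk minimizer is usually controlled through $\EE\|\PP_n-P\|_\Fcal$, where $\Fcal$ is a class of losses. Standard maximal inequalities describe $\Fcal$ by its $L^2$ entropy and need a square-integrable envelope. Both requirements can fail when the data are heavy-tailed. Ding, Li and Xue \cite{DLX25} removed them. Their main theorem uses only the expected $L^p(\PP_n)$ entropy for some $p=1+\kappa\in(1,2]$, the $L^p(P)$ radius, and the tail of an integrable envelope. They applied it to deep Huber regression, deep quantile regression and set-structured models.

That inequality truncates the envelope at a single level, which must serve all scales of the chaining, and it comes with no lower bound. This raises a first question.
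\begin{center}
\it (Q1) What is the best bound on $\EE\|\PP_n-P\|_\Fcal$ that follows from the entropy, the radius and the envelope?
\end{center}
In applications the entropy is typically polynomial and the envelope has finitely many moments. One then wants explicit exponents.
\begin{center}
\it (Q2) When does the process keep the rate $n^{-1/2}$, and what is its rate otherwise?
\end{center}

\subsection{Main Contributions}

\begin{enumerate}
\item \textbf{The optimal maximal inequality.} Theorem~\ref{thm:main} answers (Q1) up to universal constants, with no regularity condition on the entropy function or the envelope. Theorem~\ref{thm:integral} writes the answer as one explicit integral in the setting of \cite{DLX25}. Table~\ref{tab:lit} compares the assumptions with earlier work.

\item \textbf{A weaker entropy condition.} Our upper bounds remain valid if sample points may be discarded at unit cost before the class is covered. As a result, the same chaining argument also yields the second inequality of \cite{DLX25}, with weighted uniform entropy replaced by random $L^m$ entropy (Theorem~\ref{thm:two}).

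\item \textbf{Phase transitions.} Theorem~\ref{thm:phase} answers (Q2). For entropy of order $x^{-\gamma}$ in $L^p(\PP_n)$, $p\le2$, and an envelope in $L^m(P)$, $m>2$, the transitions occur at $\gamma=p(m-2)/(m-p)$ and $\gamma=p/(p-1)$.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Maximal inequalities for unbounded classes.}\label{tab:lit}
\resizebox{\linewidth}{!}{
\begin{tabular}{c|c|c|c}
\hline
 & Complexity & Envelope & Matching lower bound\\ \hline
\cite{VW11,CCK14} & uniform $L^2$ entropy & at least $L^2$ & not given\\
\cite{BK25,Cha26} & cardinality & $L^m$, $m\ge2$ & unless the variance is very small\\
\cite[Theorem 3.1]{DLX25} & expected $L^p(\PP_n)$ entropy, $1<p\le2$ & $L^1$ & not given\\
Theorem~\ref{thm:main} & expected $L^p(\PP_n)$ entropy, $1\le p\le\infty$ & $L^1$ & always\\ \hline
\end{tabular}}
\end{table}

\subsection{Organization}

Section~\ref{sec:overview} reviews earlier work and describes the main result informally. Section~\ref{sec:tools} states the inequalities and outlines the proof. Section~\ref{sec:phase} gives the phase transitions, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the supplement that follows the references.

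\subsection{Notation and Terminology}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$ and empirical measure $\PP_n$, and let $\|\PP_n-P\|_\Fcal=\sup_{f\in\Fcal}|(\PP_n-P)f|$. To avoid outer expectations, classes are countable. The covering number $\Ncal(x,\Fcal,d)$ uses closed balls centered in $\Fcal$. We write $[n]=\{1,\dots,n\}$ and $p'=p/(p-1)$. Constants in $\lesssim$ and $\asymp$ are universal, except in Section~\ref{sec:phase} and its proof.

A \textbf{profile} is a nonincreasing function $g:(0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$. Its Lebesgue norms are denoted by $\|g\|_p$. The profile of a measurable function $f$ is $f^*(u)=\inf\{\lambda\ge0:P(|f|>\lambda)\le u\}$.

For $T\subseteq[n]$, let $\PP_{n,T}$ put mass $1/n$ at each $X_j$ with $j\notin T$, and let $\|f\|_{p,T}=\|f\|_{L^p(\PP_{n,T})}$.

\section{Overview of Main Results}\label{sec:overview}

Entropy bounds originate with Dudley \cite{Dud67}, and random entropy conditions were developed by Gin\'e and Zinn \cite{GZ84}. Local inequalities under uniform $L^2$ entropy appear in \cite{GK06,VW11,CCK14}. Integrals of $(\log\Ncal)^{1/p'}$ arise for stable processes in \cite{MP84}, and bracketing results without finite variance are in \cite{AGZ88}. Sharp rates for bounded set-structured classes are due to Han \cite{Han21}.

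Two lines of work give two-sided bounds in generality. Basu and Kuchibhotla \cite{BK25} and Chang \cite{Cha26} study the worst case over classes of given finite cardinality, variance and envelope moment. Bednorz and Martynek \cite{BM22}, following the solution of the Bernoulli conjecture \cite{BL14}, characterize the expected supremum for each fixed class through an optimal decomposition of that class. Neither gives the worst case for a prescribed entropy function.

The closest result is \cite[Theorem 3.1]{DLX25}. Let $1<p\le2$, let $\|f\|_{L^p(P)}\le\sigma\le1/4$ on $\Fcal$, and let $H\ge1$ be a nonincreasing bound on the expected $L^p(\PP_n)$ entropy. That theorem gives, for every $M>0$ and $0<\epsilon<\sigma$,
\begin{equation}\label{eq:DLX}
\begin{aligned}
\EE\|\PP_n-P\|_\Fcal\lesssim{}&\epsilon+\sqrt{\frac{M^{2-p}}{n}}\Bigl(\int_{\epsilon/8}^{\sigma/2}\sqrt{\frac{H(x)}{x^{2-p}}}\dd x+\sqrt{\sigma^p\log(1/\sigma)}\Bigr)\\
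&+\frac{M H(\sigma/4)}{n}+\EE[F\,\II(F>M)],
\end{aligned}
\end{equation}
where $F$ is the envelope.

The optimal bound is best written in terms of the inverse of the entropy,
\begin{equation}\label{eq:delta}
\delta(u)=\inf\{x>0:H(x)\le nu\},\qquad \inf\emptyset=\infty .
\end{equation}
With entropy $nu$, the class can be approximated to accuracy $\delta(u)$. The approximation error then exceeds
\[
b(u)=F^*(u)\wedge u^{-1/p}\delta(u)
\]
on a fraction of the sample of order at most $u$. So $b(u)$ is the natural truncation level at this scale.

\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:integral}]
Let $1<p\le2$. Given the entropy bound, the radius and the law of $F$, the largest possible value of $\EE\|\PP_n-P\|_\Fcal$ has the order of
\[
\int_0^1b(u)\dd u+\int_0^1\inf_{M\ge0}\Bigl\{M^{2-p}(\delta(u)\wedge\sigma)^p+\EE\bigl[F_u^2\,\II(F_u>M)\bigr]\Bigr\}^{1/2}\frac{\dd u}{\sqrt u},
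\]
where $F_u=F\wedge b(u)$.
\end{theorem}

The first integral is the contribution of large values, among which there is no cancellation. The second is the Gaussian contribution.

\section{Optimal Empirical Process Tools}\label{sec:tools}

\subsection{The Inequality under Expected $L^p(\PP_n)$ Entropy}

Fix $n\ge1$, $p\in[1,\infty]$, $r\in[1,\infty)$, $\sigma\in(0,\infty)$, a nonincreasing function $H:(0,\infty)\to[1,\infty]$, and an integrable profile $Q$. The normalization $H\ge1$ plays the role of the factor $2$ in $\log(2\Ncal)$.

\begin{assumption}\label{ass}
The class $\Fcal$ has a measurable envelope $F$, and
\begin{itemize}
\item[(A1)] $\|f\|_{L^r(P)}\le\sigma$ for all $f\in\Fcal$;
\item[(A2)] $\EE\log\Ncal(x,\Fcal,L^p(\PP_n))\le H(x)$ for all $x>0$;
\item[(A3)] $F^*\le Q$, that is, $P(F>Q(u))\le u$ for all $u>0$.
\end{itemize}
\end{assumption}

Let $\Wcal$ be the supremum of $\EE\|\PP_n-P\|_\Fcal$ over all $P$ and $\Fcal$ satisfying Assumption~\ref{ass}. For upper bounds we can weaken (A2). Define the \emph{trimmed entropy}
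\[
\Ecal_n(x)=\min_{T\subseteq[n]}\bigl\{|T|+\log\Ncal(x,\Fcal,\|\cdot\|_{p,T})\bigr\},
\]
and let (A2$'$) be the condition that $\EE\,\Ecal_n(x)\le H(x)$ for all $x>0$.

\begin{definition}[Scales]\label{def:scales}
Let $\delta$ be as in \eqref{eq:delta}, and put $H(0)=\infty$ and $H(\infty)=\inf H$. Starting from $t_0=0$, set
\[
x_i=\delta(t_{i-1}),\qquad t_i=\max\bigl\{2t_{i-1},\ 1\wedge (H(x_i/2)/n)\bigr\},
\]
and stop at the first index $L$ with $t_L\ge1$. Note that $x_1=\infty$. Let $\Kcal_i$ be the set of profiles $g\le Q$ with $\|g\|_p\le x_i$. For a profile $G$, define
\[
\Pi_i=\sup_{g\in\Kcal_i}\int_{t_{i-1}}^{t_i}g,\qquad
V_i(G)=\sup_{g\in\Kcal_i,\ g\le G}\Bigl(\int_{t_i}^\infty g^2\Bigr)^{1/2},\qquad
\Gamma(G)=\sum_{i=1}^L\sqrt{t_i}\,V_i(G).
\]
\end{definition}

From one scale to the next, the entropy budget $nt_i$ at least doubles and the radius $x_i$ at least halves.

\begin{theorem}[Optimal maximal inequality]\label{thm:main}
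\leavevmode
\begin{itemize}
\item[(a)] Under (A2$'$) and (A3),
\[
\EE\|\PP_n-P\|_\Fcal\lesssim\sum_{i=1}^L\Pi_i+\sup_{f\in\Fcal}\Gamma(f^*).
\]
\item[(b)] For all $n,p,r,\sigma,H,Q$,
\[
\Wcal\asymp\Phi:=\sum_{i=1}^L\Pi_i+\sup_{\|G\|_r\le\sigma}\Gamma(G),
\]
where the supremum is over profiles. The lower bound is attained by finite classes.
\end{itemize}
\end{theorem}

The constants depend on none of the six parameters. Thus every valid bound in these parameters, including \eqref{eq:DLX}, is at least a universal multiple of $\Phi$.

In the setting of \cite{DLX25} the optimization over profiles can be carried out. Put $b(u)=Q(u)\wedge u^{-1/p}\delta(u)$ and $Q_u=Q\wedge b(u)$, and define
\[
\bar v(u)^2=\inf_{M\ge0}\Bigl\{M^{2-p}(\delta(u)\wedge\sigma)^p+\int_0^1Q_u^2\,\II(Q_u>M)\Bigr\},\qquad
J=\int_0^1\Bigl(b(u)+\frac{\bar v(u)}{\sqrt u}\Bigr)\dd u .
\]
The first term in braces is read as $0$ when $M=0$.

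\begin{theorem}[Integral form]\label{thm:integral}
Let $r=p\in[1,2]$. Then $\Phi\lesssim J$, and $J\lesssim p'\,\Phi$ if $p>1$. If $H(x/2)\le\Lambda H(x)$ for some $\Lambda\ge1$ and all $x>0$, then also $J\lesssim\log(2\Lambda)\,\Phi$, including for $p=1$.
\end{theorem}

\begin{remark}[The endpoint $p=1$]
Some extra factor is needed in the comparison. Take $p=1$, $\sigma=1/n$, $Q=\II_{(0,1)}$, and let $H=1$ on $[1/n,\infty)$ and $H=\infty$ elsewhere. Then $J\ge(\log n)/n$, while $\Phi\lesssim1/n$. This is why Theorem~\ref{thm:main} is stated as a sum over scales.
\end{remark}

\subsection{The Inequality with Two Entropies}

Condition (A2$'$) is easy to verify. The next result needs none of the concentration assumptions of \cite[Propositions 3.4 and 3.5]{DLX25}.

\begin{proposition}[Lipschitz classes]\label{prop:lip}
Let $\Fcal=\{f_\theta:\theta\in\Theta\}$ with $|f_\theta-f_{\theta'}|\le d(\theta,\theta')\,Y$ and $0<\|Y\|_{L^p(P)}<\infty$. Then, for all $x>0$,
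\[
\EE\,\Ecal_n\bigl(6\|Y\|_{L^p(P)}\,x\bigr)\le1+\log\Ncal(x,\Theta,d).
\]
\end{proposition}

The population entropy can also be used in the chaining.

\begin{theorem}\label{thm:two}
Let $p\in(1,\infty]$ and $r\in(1,2]$. Assume (A1), (A2$'$) and $\|F\|_{L^p(P)}\le A<\infty$. With $H_r(x)=1+\log\Ncal(x,\Fcal,L^r(P))$,
\[
\EE\|\PP_n-P\|_\Fcal\lesssim r'\int_0^\sigma\Bigl(1\wedge\frac{H_r(x)}n\Bigr)^{1/r'}\dd x+p'\int_0^A\Bigl(1\wedge\frac{H(x)}n\Bigr)^{1/p'}\dd x .
\]
\end{theorem}

\begin{remark}[Comparison with the weighted inequality]
Theorem 3.6 of \cite{DLX25} uses the $L^\infty(w)$ entropy for a weight with $1/w\in L^m(P)$. To recover it up to a constant, take $p=m$, $r=m\wedge2$ and $A=\|F\|_{L^\infty(w)}\|1/w\|_{L^m(P)}$, and apply Proposition~\ref{prop:lip} with $Y=1/w$. For $m<2$ our first integral is then dominated by the second. Theorem~\ref{thm:two} needs only $L^m$ entropy on the sample, and its integrals are finite for non-Donsker classes as well.
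\end{remark}

\subsection{Outline of the Proof of Theorem~\ref{thm:main}}

\paragraph*{Step 1. Partitions.} Talagrand's two-point control inequality \cite{Tal95} converts a bound on the expected entropy into partitions of deterministically bounded size, after a few sample points are discarded.

\paragraph*{Step 2. Chaining with decreasing truncation.} Each increment is clipped at a level that depends on its scale, and the total cost is $\sum\Pi_i$. Adaptive truncation is familiar from the bracketing arguments of Ossiander \cite{Oss87}. The split into an $L^1$ part and an $L^2$ part mirrors the estimate of Montgomery-Smith \cite{Mon90} for a single Rademacher sum.

\paragraph*{Step 3. From the sample to the population.} We compare empirical and population tails at each level, using a ghost sample and an offset symmetrization of the kind used in \cite{LRS15}. The representative of each cell is chosen to minimize a functional, in the spirit of \cite{vH18}. This keeps the supremum over $f$ outside the sum over scales.

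\paragraph*{Step 4. Lower bound.} We add up one class for each scale. Thin spikes produce $\Pi_i$, and sign patterns produce $\sqrt{t_i}V_i(G)$. A telescoping argument lets all scales share one envelope and one radius.

\section{Phase Transitions under Polynomial Entropy}\label{sec:phase}

Let $1\le p\le2$, $p\le m\le\infty$ with $m>1$, $\gamma>0$, $1\le D\le n$ and $0<\sigma\le1$. Write $\tilde n=n/D$. Let $\Wcal_m$ be the supremum of $\EE\|\PP_n-P\|_\Fcal$ over all $P$ and $\Fcal$ with
\[
\sup_{f\in\Fcal}\|f\|_{L^p(P)}\le\sigma,\qquad\|F\|_{L^m(P)}\le1,\qquad\EE\log\Ncal(x,\Fcal,L^p(\PP_n))\le1\vee Dx^{-\gamma}.
\]
Define
\[
\alpha=\frac{1-1/m}{1+\gamma(1/p-1/m)},\qquad
\gamma_*=\frac{1-2/m}{1/p-1/m}\ \text{ if }m>2,\qquad\gamma_*=0\ \text{ if }m\le2 .
\]
In this section constants may depend on $p$, $m$ and $\gamma$.

\begin{theorem}\label{thm:phase}
If $\gamma\notin\{\gamma_*,p'\}$, then
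\[
\Wcal_m\asymp R:=\tilde n^{-1/2}\sigma^{(\gamma_*-\gamma)/2}\,\II(\gamma<\gamma_*)+\tilde n^{-\alpha}+\tilde n^{-1/\gamma}.
\]
If $\gamma\in\{\gamma_*,p'\}$, then $R\lesssim\Wcal_m\lesssim R\log(2\tilde n)$.
\end{theorem}

For $\sigma\asymp1$ there are three regimes.
\begin{itemize}
\item \textbf{Parametric regime, $\gamma<\gamma_*$.} The rate is $\tilde n^{-1/2}$. This regime is empty unless $m>2$.
\item \textbf{Intermediate regime, $\gamma_*<\gamma<p'$.} The rate is $\tilde n^{-\alpha}$, which depends on the tail, the entropy and the norm.
\item \textbf{Entropy regime, $\gamma>p'$.} The rate is $\tilde n^{-1/\gamma}$, whatever the number of moments.
\end{itemize}
For $p=1$ and $m=\infty$ the first two regimes give the rates known for classes of sets \cite{Han21}.

\begin{remark}[Comparison with \cite{DLX25}]
Let $\sigma\asymp1$, $1<p<2$, $p<m<\infty$ and $\gamma\ne p$. With the tail bound $\EE[F\,\II(F>M)]\le M^{1-m}$, inequality \eqref{eq:DLX} gives
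\[
(M^{2-p}/\tilde n)^{1/((\gamma\vee p)+2-p)}+M/\tilde n+M^{1-m}.
\]
The best choice of $M$ yields the exponent $(m-1)/S$, where $S=(m-1)(\gamma\vee p)+m(2-p)$. The optimal exponent is $\min\{1/2,\alpha,1/\gamma\}$. It is strictly larger, because $S$ exceeds each of $2(m-1)$, $m+\gamma(m/p-1)$ and $\gamma(m-1)$. In particular, \eqref{eq:DLX} never gives the parametric rate in this range. Table~\ref{tab:exp} lists examples.
\end{remark}

\begin{table}[ht]
\centering
\caption{Exponent $a$ in the bound $\tilde n^{-a}$ for $\sigma\asymp1$.}\label{tab:exp}
\begin{tabular}{ccc|cc}
\hline
$p$ & $m$ & $\gamma$ & From \eqref{eq:DLX} & Optimal\\ \hline
$3/2$ & $4$ & $1$ & $6/13$ & $1/2$\\
$3/2$ & $4$ & $2$ & $3/8$ & $9/22$\\
$3/2$ & $4$ & $4$ & $3/14$ & $1/4$\\
$5/4$ & $3/2$ & $1/2$ & $2/7$ & $5/16$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} identifies, up to universal constants, the best bound on an expected empirical process in terms of its random $L^p$ entropy, its radius and its envelope. Optimality here is in the worst-case sense, and the extremal classes depend on $n$. Theorem~\ref{thm:two} is only an upper bound: we have not determined the exact worst case when the population entropy is prescribed as well.

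\newpage
\appendix
\renewcommand\thesection{S\arabic{section}}
\begin{center}\Large Supplementary Material\end{center}

\section{Auxiliary Results}

\subsection{Trimming and Partitions}

\begin{lemma}[{\cite[Theorem 3.1.1]{Tal95}} with $q=2$]\label{lem:tal}
Let $X=(X_1,\dots,X_n)$ have i.i.d.\ coordinates in a Euclidean space, and let $A$ be compact with $\PP(X\in A)>0$. Put $d(z)=\min_{y,y'\in A}\#\{j:z_j\notin\{y_j,y_j'\}\}$. Then $\EE\,2^{d(X)}\le\PP(X\in A)^{-2}$.
\end{lemma}

\begin{lemma}\label{lem:trim}
Let $Y\ge0$ be measurable and $K\ge6$. There is a random set $T\subseteq[n]$ with $\EE|T|\le6/K$ and $\|Y\|_{p,T}\le K\|Y\|_{L^p(P)}$.
\end{lemma}

\begin{proof}
Rank the sample points by decreasing value of $Y$. Discard the point of rank $j$ if its value exceeds $Y^*(j/(Kn))$. This requires $j$ points to exceed that level, so it has probability at most $\binom nj(j/(Kn))^j\le(e/K)^j$. Summing over $j$ gives $\EE|T|\le e/(K-e)\le6/K$. A remaining value of rank $j$ is at most $Y^*(u/K)$ for all $u\in((j-1)/n,j/n]$. Hence $\|Y\|_{p,T}\le\|Y^*(\cdot/K)\|_p\le K\|Y^*\|_p$.
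\end{proof}

\begin{lemma}\label{lem:part}
Assume (A2$'$). Let $\Fcal_0\subseteq\Fcal$ be finite and $u\ge1/n$. There are a partition $\Acal$ of $\Fcal_0$ and a set $T\subseteq[n]$, both measurable functions of the sample, such that
\[
\log|\Acal|\le4nu,\qquad\EE|T|\le8nu,
\]
and every cell has $\|\cdot\|_{p,T}$-diameter at most $4\delta(u)$.
\end{lemma}

\begin{proof}
We may assume $\delta(u)<\infty$, and we identify $X_j$ with the vector $(f(X_j))_{f\in\Fcal_0}$. Let $\mathcal D(x)$ be the minimum of $|T|+\log|\Acal|$ over pairs whose cells have $\|\cdot\|_{p,T}$-diameter at most $2x$. Then $\mathcal D(x)\le\Ecal_n(x)$. There are finitely many pairs, so $\mathcal D$ is right-continuous, and monotone convergence gives $\EE\,\mathcal D(\delta(u))\le nu$.

By Markov's inequality and inner regularity, there is a compact set $A$ of samples with probability at least $1/3$ on which $\mathcal D(\delta(u))\le2nu$. Lemma~\ref{lem:tal} and Jensen's inequality give $\EE\,d(X)\le\log_29\le4$.

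Take $y,y'\in A$ attaining $d(X)$, together with their optimal pairs. Let $\Acal$ be the common refinement of the two partitions. Let $T$ consist of the two discarded sets and all $j$ with $X_j\notin\{y_j,y'_j\}$. For $j\notin T$ we have $|h(X_j)|\le|h(y_j)|+|h(y'_j)|$ for every $h$, so the diameters are at most $4\delta(u)$. Moreover, $\log|\Acal|\le4nu$ and $|T|\le4nu+d(X)$.

For a measurable choice, take the pair with the least $|T|$ among those satisfying the size and diameter bounds, and break ties in a fixed order.
\end{proof}

\subsection{Properties of the Scales}

Call $0=t_0<t_1<\dots<t_L$ \emph{admissible} if $t_1\ge1/n$, $t_i\ge2t_{i-1}$ and $t_{L-1}<1\le t_L$. For such a sequence, define $x_i=\delta(t_{i-1})$, $\Kcal_i$, $\Pi_i$ and $V_i$ as in Definition~\ref{def:scales}. Put
\[
\beta_i(u)=Q(u)\wedge x_iu^{-1/p},\qquad c_i=\beta_i(t_i),\qquad
\bar b=\sum_{i=1}^L\beta_i\,\II_{[t_{i-1},t_i)},\qquad B_i^2=t_ic_i^2+\int_{t_i}^\infty\bar b^2 .
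\]
The numbers $\beta_i(u)$ are nonincreasing in $i$ and in $u$. Hence $\bar b$ is a profile, and $b\le\bar b$. Every $g\in\Kcal_i$ satisfies $g\le\beta_i$. Also $c_L=0$.

\begin{lemma}\label{lem:scales}
For admissible scales,
\begin{equation}\label{eq:beta}
u\beta_i(u)\le4\Pi_i\quad\text{for }2t_{i-1}\le u\le2t_i,\ u>0.
\end{equation}
In particular $t_ic_i\le4\Pi_i$. Moreover, $\sum_i\sqrt{t_i}B_i\lesssim\sum_i\Pi_i$.
\end{lemma}

\begin{proof}
The profile $\beta_i(u)\II_{(0,u]}$ lies in $\Kcal_i$, and $(u\wedge t_i)-t_{i-1}\ge u/4$. This gives \eqref{eq:beta}. On $[2t_{j-1},2t_j]$ we therefore have $\bar b(u)\le\beta_j(u)\le4\Pi_j/u$. Since $\bar b\le c_i$ on $[t_i,2t_i]$,
\[
B_i^2\le2t_ic_i^2+8\sum_{j>i}\frac{\Pi_j^2}{t_{j-1}},\qquad\text{so}\qquad
\sqrt{t_i}B_i\lesssim\Pi_i+\sum_{j>i}2^{-(j-i)/2}\Pi_j .
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:greedy}
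The scales of Definition~\ref{def:scales} are admissible, $t_L<2$, and $x_{i+1}\le x_i/2$ for $i<L$. Moreover, $H(x)\ge nt_i/2$ for $0<x<x_i/2$. Consequently $\delta(u)\ge x_i/2$ for $u<t_i/2$.
\end{lemma}

\begin{proof}
Admissibility and $t_L<2$ follow from the definition and $H\ge1$. For $i<L$ we have $t_i<1$, so $H(x_i/2)\le nt_i$ and $x_{i+1}\le x_i/2$. Now let $x<x_i/2$. If $t_i=2t_{i-1}$, then $x<\delta(t_{i-1})$ gives $H(x)>nt_i/2$. Otherwise $H(x)\ge H(x_i/2)\ge nt_i$.
\end{proof}

\subsection{The Chaining Bound}

\begin{proposition}\label{prop:chain}
Let the scales be admissible, and let $\Fcal$ be finite and satisfy (A3). Let $\Acal_2,\dots,\Acal_L$ be successively finer partitions of $\Fcal$ and let $T_2,\dots,T_L\subseteq[n]$, all measurable functions of the sample. Suppose that
\[
\log|\Acal_i|\le10nt_{i-1},\qquad\EE|T_i|\le8nt_{i-1},
\]
and that the cells of $\Acal_i$ have $\|\cdot\|_{p,T_i}$-diameter at most $4x_i$. Choose a representative in each cell, and let $\pi_if$ represent the cell of $f$ in $\Acal_i$. Put $\pi_1f=0$ and $\Delta_if=(\pi_{i+1}f-\pi_if)/4$. Then
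\[
\EE\|\PP_n-P\|_\Fcal\lesssim\sum_{i=1}^L\Pi_i+\EE\max_{f\in\Fcal}\sum_{i<L}\sqrt{t_i}\,V_i\bigl((\Delta_if)^*\bigr).
\]
\end{proposition}

\begin{proof}
Let $\Acal_1$ be the trivial partition and $T_1=\emptyset$. Put
\[
\Gcal=\{(f-f')/4:f,f'\in\Fcal\cup\{0\}\},\qquad\Gcal_i=\{h\in\Gcal:\|h\|_{p,T_i}\le x_i\}.
\]
All members of $\Gcal$ are bounded by $F$. Both $\rho_i=(f-\pi_if)/4$ and $\Delta_i=\Delta_if=\rho_i-\rho_{i+1}$ lie in $\Gcal_i$. By Markov's inequality, for $h\in\Gcal_i$ and $u>0$,
\begin{equation}\label{eq:zeta}
\PP_n(|h|>\beta_i(u))\le\zeta_i(u):=u+\frac{|T_i|}n+\PP_n(F>Q(u)).
\end{equation}
If $u\ge t_{i-1}$, then $\EE\,\zeta_i(u)\le10u$.

We will also use the following fact. Let $h\in\Gcal_i$, and let $h_0$ be $h$ or $F$. Then
\begin{equation}\label{eq:nu}
\nu(\lambda)=\PP_{n,T_i}(|h|>\lambda)\wedge P(|h_0|>\lambda)
\end{equation}
is the Lebesgue measure of $\{g>\lambda\}$ for the profile $g(u)=\inf\{\lambda\ge0:\nu(\lambda)\le u\}$. This profile satisfies $g\le h_0^*\le Q$ and $\|g\|_p\le x_i$, so $g\in\Kcal_i$.

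\medskip\noindent\textbf{Step 1. Decomposition.}
Write $[y]_a$ for $y$ clipped to $[-a,a]$. Let $a_1=\infty$ and $a_i=\beta_i(2t_{i-1})$ for $i\ge2$, so that $a_i\ge c_i\ge a_{i+1}$. Since $c_L=0$, telescoping gives
\[
\frac f4=\sum_{i\le L}D_i+\sum_{i<L}R_i+\sum_{i<L}[\Delta_i]_{c_i},
\]
where
\[
D_i=[\rho_i]_{a_i}-[\rho_i]_{c_i},\qquad R_i=[\rho_i]_{c_i}-[\rho_{i+1}]_{a_{i+1}}-[\Delta_i]_{c_i}.
\]
Let $\PP_n^\varepsilon f=n^{-1}\sum_j\varepsilon_jf(X_j)$ with independent Rademacher signs. By symmetrization it suffices to bound $\EE\max_f|\PP_n^\varepsilon f|$.

\medskip\noindent\textbf{Step 2. Truncation errors.}
We have $|R_i|\le3c_i$, and $R_i=0$ unless $|\rho_i|>c_i$, $|\Delta_i|>c_i$ or $|\rho_{i+1}|>a_{i+1}$. By \eqref{eq:zeta} and \eqref{eq:beta},
\[
\EE\max_f\PP_n|R_i|\le3c_i\,\EE[2\zeta_i(t_i)+\zeta_{i+1}(2t_i)]\lesssim t_ic_i\lesssim\Pi_i .
\]
Next, $|D_1|\le(F-Q(t_1))_+$, which has mean at most $\int_0^{t_1}Q=\Pi_1$.

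For $i\ge2$, let $Z_0(\lambda)=[\PP_n(F>\lambda)-2P(F>\lambda)]_+$. The inequality $(y-a)_+\le y^2/(4a)$, with $a=P(F>\lambda)$ and $y=\PP_n(F>\lambda)-a$, gives $\EE Z_0(\lambda)\le1/(4n)$. Take $h=\rho_i$ and $h_0=F$ in \eqref{eq:nu}. Considering the two cases in the minimum, we get
\[
\PP_n(|\rho_i|>\lambda)\le2\nu(\lambda)+Z_0(\lambda)+|T_i|/n .
\]
Since $g\le c_i$ on $[t_i,\infty)$,
\[
\int_{c_i}^{a_i}\nu(\lambda)\dd\lambda=\int(g\wedge a_i-c_i)_+\le\int_0^{t_i}g\wedge a_i\le t_{i-1}a_i+\Pi_i .
\]
Now $\PP_n|D_i|=\int_{c_i}^{a_i}\PP_n(|\rho_i|>\lambda)\dd\lambda$ and $t_{i-1}\ge1/n$. Hence, by \eqref{eq:beta},
\[
\EE\max_f\PP_n|D_i|\lesssim t_{i-1}a_i+\Pi_i\lesssim\Pi_i .
\]

\medskip\noindent\textbf{Step 3. Comparison of tails.}
For $\lambda>0$, define
\[
Z(\lambda)=\max_{h\in\Gcal}\bigl[\PP_n(|h|>5\lambda)-2P(|h|>\lambda)\bigr]\in[0,1].
\]
We claim that
\begin{equation}\label{eq:transfer}
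\EE Z(\lambda)\lesssim u:=\frac1n+\mathrm{Leb}\{\bar b>\lambda\}.
\end{equation}
We may assume $u<1$. Then $u\in[t_{j-1},t_j)$ for some $j$, and $\beta_j(u)=\bar b(u)\le\lambda$.

Take an independent second sample, with corresponding objects $\PP'_n$, $\Acal_j'$ and $\zeta_j'$. Choose a representative in each cell of the common refinement of $\Acal_j$ and $\Acal'_j$, and let $0$ represent itself. In $h=(f-f')/4$, replace $f$ and $f'$ by their representatives to obtain $\tilde h$. The number $N$ of possible $\tilde h$ satisfies $\log N\lesssim nu$. For either sample, $h-\tilde h$ is a difference of two members of its class $\Gcal_j$. So \eqref{eq:zeta} gives
\[
(\PP_n+\PP'_n)(|h-\tilde h|>2\lambda)\le\zeta:=2\zeta_j(u)+2\zeta'_j(u),\qquad\EE\zeta\lesssim u .
\]

Exchange the $k$th points of the two samples according to independent fair coins, keeping the map $h\mapsto\tilde h$ fixed. The new empirical measures $(\hat\PP_n,\hat\PP'_n)$ have the same joint law and the same sum as $(\PP_n,\PP'_n)$. By Jensen's inequality,
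\begin{align*}
\EE Z(\lambda)&\le\EE\max_h\bigl[\hat\PP_n(|h|>5\lambda)-2\hat\PP'_n(|h|>\lambda)\bigr]\\
&\le\EE\max_{\tilde h}(\hat\PP_n-2\hat\PP'_n)(|\tilde h|>3\lambda)+2\EE\zeta .
\end{align*}
Condition on both samples and fix a set $A$. Then $n(\hat\PP_n-2\hat\PP'_n)(A)$ is a sum of independent terms $\xi_k$. Each is identically $0$, identically $-1$, or uniform on $\{1,-2\}$. In all three cases $\EE(3/2)^{\xi_k}\le1$. So the conditional mean of the last maximum is at most $\log N/(n\log(3/2))\lesssim u$. This proves \eqref{eq:transfer}.

\medskip\noindent\textbf{Step 4. The clipped increments.}
As $f$ varies, $\Delta_i$ takes at most $|\Acal_{i+1}|\le\exp(10nt_i)$ values. By Hoeffding's inequality, conditionally on the sample,
\[
|\PP_n^\varepsilon[\Delta_i]_{c_i}|\le y\sqrt{t_i}\,\|[\Delta_i]_{c_i}\|_{L^2(\PP_n)}\quad\text{for all $f$ and all $i<L$},
\]
except with probability at most $2\sum_i\exp\{-nt_i(y^2/2-10)\}$. Since $nt_i\ge2^{i-1}$, integrating over $y$ gives
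\begin{equation}\label{eq:hoeff}
\EE_\varepsilon\max_f\sum_{i<L}|\PP_n^\varepsilon[\Delta_i]_{c_i}|\lesssim\max_f\sum_{i<L}\sqrt{t_i}\,\|[\Delta_i]_{c_i}\|_{L^2(\PP_n)} .
\end{equation}

Take $h=h_0=\Delta_i$ in \eqref{eq:nu}. Then $\PP_n(|h|>5\lambda)\le2\nu(\lambda)+Z(\lambda)+|T_i|/n$, and
\[
\int_0^{c_i}2\lambda\nu(\lambda)\dd\lambda=\int(g\wedge c_i)^2\le t_ic_i^2+V_i(h^*)^2 .
\]
Therefore
\[
\PP_n[h]_{c_i}^2\le25\int_0^{c_i}2\lambda\,\PP_n(|h|>5\lambda)\dd\lambda\lesssim V_i(h^*)^2+t_ic_i^2+Y_i,
\]
where $Y_i=\int_0^{c_i}2\lambda(Z(\lambda)+|T_i|/n)\dd\lambda$ does not depend on $f$. By \eqref{eq:transfer},
\[
\EE Y_i\lesssim t_ic_i^2+\int(\bar b\wedge c_i)^2\lesssim B_i^2 .
\]
So the mean of the right side of \eqref{eq:hoeff} is at most a constant times
\[
\EE\max_f\sum_{i<L}\sqrt{t_i}\,V_i\bigl((\Delta_if)^*\bigr)+\sum_i\sqrt{t_i}B_i .
\]
Lemma~\ref{lem:scales} and Step 2 complete the proof.
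\end{proof}

\section{Proofs of the Results in Section~\ref{sec:tools}}

By monotone convergence, it suffices to prove the upper bounds for finite subclasses of $\Fcal$.

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Apply Lemma~\ref{lem:part} with $u=t_{i-1}$ for $2\le i\le L$. Let $\Acal_i$ be the common refinement of the partitions obtained up to index $i$. Then $\log|\Acal_i|\le8nt_{i-1}$, so Proposition~\ref{prop:chain} applies. In each cell of $\Acal_i$, choose a representative that minimizes
\[
\psi_i(f)=\sqrt{t_{i-1}}\,V_{i-1}(f^*)+\sqrt{t_i}\,V_i(f^*).
\]

Write $f_1=\pi_if$ and $f_2=\pi_{i+1}f$. Since $|\Delta_if|\le|f_1|\vee|f_2|$, we have $(\Delta_if)^*(2u)\le f_1^*(u)\vee f_2^*(u)$. Let $g\in\Kcal_i$ with $g\le(\Delta_if)^*$. Then $g(2\,\cdot)\le g_1+g_2$, where $g_k=g(2\,\cdot)\wedge f_k^*\in\Kcal_i$. Also $g\le c_i$ on $[t_i,2t_i]$. Hence
\[
V_i\bigl((\Delta_if)^*\bigr)\le\sqrt{t_i}\,c_i+\sqrt2\,\bigl(V_i(f_1^*)+V_i(f_2^*)\bigr).
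\]
Multiply by $\sqrt{t_i}$ and sum over $i<L$. Since $\pi_1f=0$ and $\psi_i(\pi_if)\le\psi_i(f)$,
\[
\sum_{i<L}\sqrt{t_i}\,V_i\bigl((\Delta_if)^*\bigr)\le\sum_it_ic_i+\sqrt2\sum_{i=2}^L\psi_i(\pi_if)\le4\sum_i\Pi_i+2\sqrt2\,\Gamma(f^*).
\]
This proves (a). \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

The bound $\Wcal\lesssim\Phi$ follows from (a), because $\|f^*\|_r=\|f\|_{L^r(P)}$.

For the lower bound, let $X=(U,\omega,\eta)$ have independent coordinates, uniform on $(0,8)$, $(0,1)$ and $\{-1,1\}$ respectively. The function $F=Q(U)$ satisfies (A3).

\medskip\noindent\textbf{Step 1. Adding the scales.}
Let $h_1,\dots,h_L\ge0$ be measurable functions on $(0,\infty)$ with $\|h_i\|_p\le x_i$ and $\sum_ih_i\le Q$. For each $i$, let $\Fcal_i$ be a finite class such that
\begin{itemize}
\item its members are bounded in absolute value by $h_i(U)$;
\item together they take at most two values at any given point;
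\item the number $N_i$ of their distinct restrictions to the sample satisfies $\EE\log N_i\le nt_i/8$.
\end{itemize}
We claim that
\begin{equation}\label{eq:sumclass}
\Fcal=\Bigl\{\frac1{1400}\sum_{i=1}^Lf_i:f_i\in\Fcal_i\Bigr\}
\end{equation}
satisfies (A2). It clearly has envelope $F$.

Fix $x>0$, and let $i$ be the largest index with $x<x_i/2$. By Lemma~\ref{lem:greedy}, $H(x)\ge nt_i/2$. For $1\le\ell\le L-i$, apply Lemma~\ref{lem:trim} to $h_{i+\ell}(U)$ with $K=28\ell^2$, and call the resulting set $S_\ell$.

Group the tuples $(f_1,\dots,f_L)$ by the restrictions of $f_1,\dots,f_i$ to the sample and by the values of each $f_{i+\ell}$ at the points indexed by $S_\ell$. The expected logarithm of the number of groups is at most
\[
\sum_{j\le i}\frac{nt_j}8+\log2\sum_{\ell\ge1}\frac6{28\ell^2}\le\frac{nt_i}4+\frac14\le\frac{nt_i}2\le H(x).
\]
If $i=L$, each group has $L^p(\PP_n)$-diameter zero. If $i<L$, then $x_{i+1}\le2x$, and the diameter is at most
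\[
\frac1{1400}\sum_{\ell\ge1}56\,\ell^2\,2^{1-\ell}x_{i+1}=\frac{672}{1400}\,x_{i+1}\le x .
\]
This proves the claim.

\medskip\noindent\textbf{Step 2. $\Wcal\gtrsim\sum_i\Pi_i$.}
By monotone convergence there are bounded $g_i\in\Kcal_i$ with $\int_{t_{i-1}}^{t_i}g_i\ge\Pi_i/2$. Put $h_i=g_i\II_{(t_{i-1},t_i]}$. Divide $(0,1)$ into $N\ge2n$ equal intervals. Let $\Fcal_i$ consist of the functions $h_i(U)\II(\omega\in S)$, where $S$ is a union of at most $n$ of these intervals. Then $\log_2N_i\le\#\{j:U_j\le t_i\}$, which has mean $nt_i/8$. So Step 1 applies.

The $h_i$ have disjoint supports. Every member of \eqref{eq:sumclass} therefore has $L^r(P)$ norm at most $(n/N)^{1/r}\max_i\|h_i\|_\infty$, and (A1) holds for $N$ large.

For every $i$, choose $S$ to be the union of the intervals that contain $\omega_1,\dots,\omega_n$. This gives
\[
\EE\|\PP_n-P\|_\Fcal\ge\frac1{1400}\Bigl(1-\frac nN\Bigr)\frac18\sum_i\int h_i\gtrsim\sum_i\Pi_i .
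\]

\medskip\noindent\textbf{Step 3. One scale of sign patterns.}
Let $d_i=1\vee\lfloor nt_i/8\rfloor$, so that $nt_i/16\le d_i\le nt_i$. For a function $0\le h\le c_i$ on $(0,8)$, define the centered class
\[
\mathcal R_i(h)=\bigl\{\eta\,h(U)\,s_{\lceil d_i\omega\rceil}:s\in\{-1,1\}^{d_i}\bigr\}.
\]
Maximizing over each sign separately gives $\EE\max_{f\in\mathcal R_i(h)}\PP_nf=(d_i/n)\,\EE|\Sigma|$, where
\[
\Sigma=\sum_{j=1}^n\eta_jh(U_j)\II(\omega_j\le1/d_i).
\]
This sum has variance $\tau^2=n\|h\|_2^2/(8d_i)$, and $\EE\Sigma^4\le3\tau^4+c_i^2\tau^2$. For $\tau>0$, H\"older's inequality gives
\[
\EE|\Sigma|\ge\frac{\tau^3}{(\EE\Sigma^4)^{1/2}}\ge\frac{\tau^2}{2(\tau+c_i)}\ge\frac{\tau-c_i}2 .
\]
Thus
\begin{equation}\label{eq:signs}
\EE\max_{f\in\mathcal R_i(h)}\PP_nf\ge\frac1{23}\sqrt{t_i}\,\|h\|_2-t_ic_i .
\end{equation}

\medskip\noindent\textbf{Step 4. $\Wcal\gtrsim\Gamma(G)$ whenever $\|G\|_r\le\sigma$.}
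Choose $g_i\in\Kcal_i$ with $g_i\le G$ and $\int_{t_i}^\infty g_i^2\ge V_i(G)^2/4$. Replacing $g_i$ by $g_i\wedge c_i$ does not change it on $[t_i,\infty)$, so we may assume $g_i\le c_i$.

There are at most three indices with $nt_i<8$. For each of them, $\mathcal R_i(g_i)$ has at most two elements, so it satisfies Assumption~\ref{ass} because $H\ge1$. By \eqref{eq:signs}, $\sqrt{t_i}V_i(G)\lesssim\Wcal+t_ic_i$.

The other indices form a final segment $I$ of $[L]$. For $i\in I$, put
\[
h_i=\max_{j\ge i}g_j-\max_{j>i}g_j,\qquad\Fcal_i=\mathcal R_i(h_i),
\]
where an empty maximum is $0$. For $i\notin I$, put $h_i=0$ and $\Fcal_i=\{0\}$. Then $0\le h_i\le g_i$, and for $i\in I$,
\[
g_i\le\sum_{j\ge i}h_j=\max_{j\ge i}g_j\le G\wedge Q .
\]
Also $\log N_i\le d_i\log2\le nt_i/8$ for $i\in I$. So Step 1 applies. The class \eqref{eq:sumclass} satisfies (A1) as well, since its members are bounded by $G(U)$.

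The maximum of $\PP_nf$ over \eqref{eq:sumclass} is additive over the scales, and $Pf=0$. So \eqref{eq:signs} gives $\sum_{j\in I}\sqrt{t_j}\|h_j\|_2\lesssim\Wcal+\sum_jt_jc_j$. On the other hand,
\[
\sum_{i\in I}\sqrt{t_i}\,\|g_i\|_2\le\sum_{j\in I}\|h_j\|_2\sum_{i\le j}\sqrt{t_i}\le4\sum_{j\in I}\sqrt{t_j}\,\|h_j\|_2 .
\]
Together these bounds give $\Gamma(G)\lesssim\Wcal+\sum_it_ic_i$. By \eqref{eq:beta} and Step 2, the right side is at most a constant times $\Wcal$. \qed

\subsection{Proof of Theorem~\ref{thm:integral}}

\noindent\textbf{Step 1. A variational form of $J$.}
For $0<u<1$, put $y=\delta(u)\wedge\sigma$ and
\[
v(u)=\sup\Bigl\{\Bigl(\int_u^1g^2\Bigr)^{1/2}:g\text{ a profile},\ g\le Q,\ \|g\|_p\le y\Bigr\}.
\]
Any such $g$ satisfies $g\le Q_u$ on $(u,1)$. There, $g^2\le M^{2-p}g^p+Q_u^2\II(Q_u>M)$ for every $M\ge0$. Hence $v\le\bar v$.

Conversely, assume $y>0$, since otherwise $\bar v(u)=0$. Let $s\in(0,1]$ be maximal with $\int_0^sQ_u^p\le y^p$. Take $g=Q_u\II_{(0,s)}$ and $M=Q_u(s)$, which is $0$ if $s=1$. Each of the two terms defining $\bar v(u)^2$ is then at most $\|g\|_2^2\le ub(u)^2+v(u)^2$. It follows that
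\begin{equation}\label{eq:Jv}
J\asymp\int_0^1\Bigl(b(u)+\frac{v(u)}{\sqrt u}\Bigr)\dd u .
\end{equation}

\medskip\noindent\textbf{Step 2. $\Phi\lesssim J$.}
By Lemma~\ref{lem:greedy}, $\beta_i(u)\le2b(u/2)$ for $u<t_i$. Hence $\sum_i\Pi_i\le4\int_0^1b$. The same lemma gives $V_i(G)\le2v(u)$ for $u<t_i/2$ and $\|G\|_p\le\sigma$. Integrating against $u^{-1/2}\dd u$ over the disjoint intervals $(t_i/4,t_i/2)$ gives $\Gamma(G)\lesssim\int_0^1v(u)u^{-1/2}\dd u$.

\medskip\noindent\textbf{Step 3. $J\lesssim\Phi+\int\bar b$.}
Let $k$ be the largest index with $x_k\ge\sigma$. For $j\ge k$, let $\bar V_j$ be the supremum of $(\int_{t_j}^\infty g^2)^{1/2}$ over $g\in\Kcal_j$ with $\|g\|_p\le\sigma$, and let $g_j$ attain at least half of it. The profile $G=\frac13\max_{j\ge k}g_j$ satisfies $\|G\|_p\le\frac13(\sigma+\sum_{j>k}x_j)\le\sigma$ and $V_j(G)\ge\bar V_j/6$. So $\sum_{j\ge k}\sqrt{t_j}\bar V_j\le6\Phi$.

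Let $u\in[t_{i-1},t_i)$ and $j=i\vee k$. A profile $g$ in the definition of $v(u)$ lies in $\Kcal_j$, so $g\le\beta_j\le\bar b$ on $(0,t_j)$. Thus $v(u)\le\bar V_j+(\int_u^1\bar b^2)^{1/2}$.

Write $\bar b$ as a mixture of indicators $\II_{(0,s)}$. Minkowski's inequality and the identity $\int_0^s\sqrt{(s-u)/u}\dd u=\pi s/2$ give
\[
\int_0^1\frac{v(u)}{\sqrt u}\dd u\le2\sum_{j\ge k}\sqrt{t_j}\,\bar V_j+\frac\pi2\int\bar b .
\]
Since $b\le\bar b$, the claim follows from \eqref{eq:Jv}.

\medskip\noindent\textbf{Step 4. Bounding $\int\bar b$.}
Let $A_i=\int_{t_{i-1}}^{t_i}\beta_i$. If $x_i\in\{0,\infty\}$, then $\beta_i\in\Kcal_i$ and $A_i=\Pi_i$. So assume $0<x_i<\infty$ and $A_i>0$.

Suppose $p>1$. Define $s$ by $p'x_is^{1/p'}=A_i/2$, and put $\lambda=x_is^{-1/p}$. Then $\int(\beta_i-\lambda)_+\le\int_0^sx_iu^{-1/p}\dd u=A_i/2$. The profile $g=\min\{\beta_i,\lambda,\beta_i(t_{i-1})\}\II_{(0,t_i)}$ therefore satisfies
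\[
\int_{t_{i-1}}^{t_i}g\ge\frac{A_i}2,\qquad\|g\|_p^p\le x_i^p+\lambda^{p-1}A_i=(1+2p')x_i^p .
\]
Hence $g/(3p')\in\Kcal_i$, and $A_i\le6p'\Pi_i$.

Under the doubling condition, $H(x_i/2)\le\Lambda^2H(2x_i)\le\Lambda^2nt_{i-1}$, so $t_i\le2\Lambda^2t_{i-1}$. Splitting the integral at $2t_{i-1}$ and using \eqref{eq:beta} gives
\[
A_i\le t_{i-1}c_{i-1}+8\Pi_i\log\Lambda\le4\Pi_{i-1}+8\Pi_i\log\Lambda .
\]
Summing over $i$ proves both claims. \qed

\subsection{Proof of Proposition~\ref{prop:lip}}

Apply Lemma~\ref{lem:trim} to $Y$ with $K=6$. Then $\EE|T|\le1$ and $\|f_\theta-f_{\theta'}\|_{p,T}\le6\|Y\|_{L^p(P)}d(\theta,\theta')$. So an $x$-net of $\Theta$ gives the required cover. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

Use $Q=F^*$ and the admissible scales $t_i=2^{i-1}/n$, $i\ge1$. Let $\delta_r$ be defined from $H_r$ as in \eqref{eq:delta}, and put $\sigma_i=\sigma\wedge\delta_r(t_{i-1})$.

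For $i\ge2$, a finite subclass has a deterministic partition into at most $\exp(nt_{i-1})$ cells of $L^r(P)$-diameter at most $2\delta_r(t_{i-1})$. Take successive common refinements of these partitions and those of Lemma~\ref{lem:part}. Then $\log|\Acal_i|\le10nt_{i-1}$ and $\|\Delta_if\|_{L^r(P)}\le\sigma_i$.

For any profile $g$ and any $q\in[1,2]$,
\begin{equation}\label{eq:tail}
\int_u^\infty g^2\le g(u)^{2-q}\|g\|_q^q\le u^{1-2/q}\|g\|_q^2 .
\end{equation}
Hence $\sqrt{t_i}V_i((\Delta_if)^*)\le\sigma_it_i^{1/r'}$. By H\"older's inequality, $\Pi_i\le(x_i\wedge A)t_i^{1/p'}$.

If $x_i>x$, then $nt_{i-1}<H(x)$, and so $t_i\le2(1\wedge(H(x)/n))$. Summing a geometric series gives
\[
\sum_i(x_i\wedge A)t_i^{1/p'}=\int_0^A\sum_{i:\,x_i>x}t_i^{1/p'}\dd x\le4p'\int_0^A\Bigl(1\wedge\frac{H(x)}n\Bigr)^{1/p'}\dd x .
\]
The sum $\sum_i\sigma_it_i^{1/r'}$ is bounded in the same way. Proposition~\ref{prop:chain} completes the proof. \qed

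\section{Proof of the Result in Section~\ref{sec:phase}}

We prove Theorem~\ref{thm:phase}. The function $H(x)=1\vee Dx^{-\gamma}$ is doubling with $\Lambda=2^\gamma$. By Theorems~\ref{thm:main} and~\ref{thm:integral}, $\Wcal_m$ has the order of the supremum of \eqref{eq:Jv} over profiles with $\|Q\|_m\le1$.

Here $\delta(u)=(\tilde nu)^{-1/\gamma}$ for $u\ge1/n$. Since $\sigma\le1\le D$, we have $\delta(u)\wedge\sigma=(\tilde nu)^{-1/\gamma}\wedge\sigma$ for all $u>0$. Put
\[
u_*=\tilde n^{-1/(1+\gamma(1/p-1/m))}\in[1/\tilde n,1],\qquad u_\sigma=\sigma^{-\gamma}/\tilde n,\qquad\theta=\gamma_*/2 .
\]
Then $\delta(u_*)=u_*^{1/p-1/m}$ and $u_*^{1-1/m}=\tilde n^{-\alpha}$. For $m>2$ we also have $\delta(u_*)^\theta\sqrt{u_*}=\tilde n^{-\alpha}$.

\medskip\noindent\textbf{Upper bound.}
By \eqref{eq:tail}, both $b(u)$ and $v(u)/\sqrt u$ are at most $u^{-1/p}\delta(u)$. The integral of this function over $(u_*,1)$ is $\lesssim\tilde n^{-\alpha}+\tilde n^{-1/\gamma}$, with an extra factor $\log(2\tilde n)$ if $\gamma=p'$.

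On $(0,u_*)$ we use $b(u)\le Q(u)\le u^{-1/m}$, whose integral is $\lesssim\tilde n^{-\alpha}$. If $m\le2$, then \eqref{eq:tail} also gives $v(u)/\sqrt u\le u^{-1/m}$, and we are done.

If $m>2$, H\"older's inequality gives $\|g\|_2\le\|g\|_p^\theta\|g\|_m^{1-\theta}$. So $v(u)\le(\delta(u)\wedge\sigma)^\theta$, and
\[
\int_0^{u_*}\frac{v(u)}{\sqrt u}\dd u\lesssim
\begin{cases}
\sigma^\theta\sqrt{u_\sigma}=\tilde n^{-1/2}\sigma^{(\gamma_*-\gamma)/2},&\gamma<\gamma_*,\\
\tilde n^{-1/2}\log(2\tilde n),&\gamma=\gamma_*,\\
\delta(u_*)^\theta\sqrt{u_*}=\tilde n^{-\alpha},&\gamma>\gamma_* .
\end{cases}
\]
At $\gamma=\gamma_*$ we have $\alpha=1/2$. This proves the upper bounds.

\medskip\noindent\textbf{Lower bound.}
Take $Q=s^{-1/m}\II_{(0,s)}$ with $0<s\le1$, so that $\|Q\|_m=1$. For $s=u_*$ we have $b=Q$, and hence $\int b=\tilde n^{-\alpha}$. For $s=1$ we have $b\ge\tilde n^{-1/\gamma}$ on $(0,1)$.

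It remains to obtain the first term of $R$ when $\gamma<\gamma_*$. If $\sigma\le\delta(u_*)$, this term is at most
\[
\tilde n^{-1/2}\delta(u_*)^{\theta-\gamma/2}=\delta(u_*)^\theta\sqrt{u_*}=\tilde n^{-\alpha},
\]
which has already been obtained. Otherwise, choose $s$ with $s^{1/p-1/m}=\sigma$. Then $\|Q\|_p=\sigma$ and $s>u_*>u_\sigma$. For $u<u_\sigma/2$ we may take $g=Q$ in the definition of $v(u)$, which gives $v(u)\ge s^{1/2-1/m}/\sqrt2=\sigma^\theta/\sqrt2$. Therefore
\[
\int_0^1\frac{v(u)}{\sqrt u}\dd u\ge\sigma^\theta\sqrt{u_\sigma}=\tilde n^{-1/2}\sigma^{(\gamma_*-\gamma)/2}.
\]
This completes the proof. \qed

\end{document}
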